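# A DRIFT PROOF OF STABILITY AND SPATIAL HOMOGENIZATION IN A NETWORK WITH MOBILITY

Claude

*Autonomous unpublished manuscript*

We consider the network of Simatos and Tibi, in which customers move independently between Processor-Sharing nodes while being served. Its stability, its fluid limits and its long-term spatial homogenization are all derived from one drift inequality, for the fourth power of the distance to the line of equilibrium profiles. The proof uses no coupling, no auxiliary closed system and no integral martingale, and the mobility matrix need only be irreducible. The family of martingales on which the original argument rests is obtained separately, by an integration by parts.

**1. Introduction.** In the model of mobile network that Simatos and Tibi [10] derived from [1], customers arrive at total rate $\lambda$ and travel between $n$ nodes as independent Markov chains, with rate matrix $Q$ and stationary distribution $\pi$. They are served wherever they happen to be. The total capacity $\mu$ is fully used only when every node is occupied, so the analysis depends on showing that a large population spreads according to $\pi$ and then stays spread.

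The main result of [10] expresses this in four statements. The network is ergodic when $\lambda<\mu$ ([10], Proposition 7.2). Its fluid limit at positive times is $(1+(\lambda-\mu)t)^+\pi$ ([10], Corollary 6.1, Proposition 7.1 and Remark 7.1). When $\lambda>\mu$, it almost surely escapes to infinity in the direction $\pi$ ([10], Theorem 6.1). In that same regime, a large population started in an entropy ball around $\pi$ remains forever in any larger ball, with high probability ([10], Theorem 6.2). The proofs assume that $Q$ is diagonalizable. They rely on a family of martingales ([10], Theorem 3.1), whose construction fills a long appendix, and on several couplings.

Two later papers have simplified parts of this work. Ganesh et al. [6] gave another proof of stability, in a study of load balancing. The closest work to ours is that of Borst and Simatos [2], who reproved the control of homogenization for an arbitrary irreducible $Q$ and showed that the critical network is null recurrent. They build the martingales only for the closed network, using the Jordan form of $Q$ and an integrability lemma from [10]. They combine them with Chernoff bounds, and then transfer the estimates to the open network by coupling.

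The present paper proves the four statements directly on the open network. Write the state as a multiple of $\pi$ plus an orthogonal remainder. Mobility pulls the remainder back to zero at a linear rate, whereas arrivals and departures add only a bounded drift to it, *whether or not some nodes are empty*. The remainder can therefore be controlled first, without knowing anything about idleness. Idleness is handled afterward: a node can be empty only if the total population is at most a constant times the remainder.

This gives a law of large numbers valid on the whole time axis, from which the three homogenization statements are read off. Ergodicity comes from an explicit polynomial Lyapunov function, without passing through fluid limits. Beyond elementary inequalities, the tools are Dynkin's formula, the strong law for Poisson processes and Foster's criterion. We do not seek the exponential deviation bounds of [2, 10], which these statements do not require.

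The individual ingredients have well-known antecedents. Studying the drift of the component orthogonal to a line is the approach to state space collapse of Eryilmaz and Srikant [3]. The time-weighted maximal inequality is of Hájek–Rényi type [7]. Looking back to the last idle time is the usual argument for one-dimensional reflection (see [9]).

Section 2 sets the notation, and Section 3 proves the drift inequality. Section 4 contains the law of large numbers and the fluid limit. Sections 5 and 6 treat the supercritical and subcritical regimes. The martingales of [10] play no role in these sections. As they have an interest of their own, the Appendix gives a short construction of them for the open network and any irreducible $Q$.

**2. Framework and notation.** This section defines the process and records the elementary facts used later.

Let $n\ge2$, let $Q=(q_{ij})$ be an irreducible rate matrix on $\{1,\dots,n\}$ with stationary distribution $\pi$, and put $P_t=e^{tQ}$. Node $i$ has arrival rate $\lambda_i\ge0$ and capacity $\mu_i\geq 0$. Set $\lambda=\sum_i\lambda_i$ and $\mu=\sum_i\mu_i$. The numbers of customers at the nodes form a Markov process $X$ on $\mathbb N^n$ with generator

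$$
\begin{aligned}
\Omega f(x)={}&\sum_i\lambda_i\big(f(x+e_i)-f(x)\big)+\sum_i\mu_i\mathbb 1_{\{x_i>0\}}\big(f(x-e_i)-f(x)\big)\\
&+\sum_{i\ne j}q_{ij}x_i\big(f(x-e_i+e_j)-f(x)\big),
\end{aligned}
$$

where $(e_i)$ is the canonical basis. States are row vectors and $|\cdot|$ is the $\ell^1$ norm. We write $L(t)=|X(t)|$ and, when $L(t)>0$, $\chi(t)=X(t)/L(t)$. The set of states with at least one empty node is denoted by $\mathcal B$. The letter $C$ stands for a constant that depends only on $Q$, $(\lambda_i)$ and $(\mu_i)$, and may change from line to line.

Realize $X$ with a Poisson arrival clock of rate $\lambda_i$ and a Poisson service clock of rate $\mu_i$ at each node $i$. A ring of a service clock removes a customer from its node if there is one, and is otherwise wasted. Let $\mathcal N_\lambda$ and $\mathcal N_\mu$ count all rings of the two kinds, and let $Z$ count the wasted ones. Then

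$$
L(t)=L(0)+\mathcal N_\lambda(t)-\mathcal N_\mu(t)+Z(t),\tag{1}
$$

and $X(s)\in\mathcal B$ at every jump time $s$ of $Z$.

In particular $L(t)\le L(0)+\mathcal N_\lambda(t)$. Hence $X$ does not explode, and the times $T_K=\inf\{t:L(t)\ge K\}$ tend to infinity with $K$. Only finitely many states can be visited up to $T_K$. So, for any $w(t,x)$ of class $\mathcal C^1$ in $t$, Dynkin's formula says that

$$
w(t,X(t))-\int_0^t(\partial_s+\Omega)w(s,X(s))\,ds,
$$

stopped at $T_K$, is a martingale.

We use the Euclidean structure

$$
\langle y,z\rangle=\sum_i\frac{y_iz_i}{\pi_i},\qquad \|y\|^2=\langle y,y\rangle .
$$

It satisfies $|y|\le\|y\|\le\kappa|y|$, where $\kappa=(\min_i\pi_i)^{-1/2}$. The vector $\pi$ has norm one, and its orthogonal complement is $\mathcal E=\{y:\sum_iy_i=0\}$. The orthogonal projection of a state $x$ on $\mathcal E$ is

$$
x^\circ=x-|x|\pi .
$$

If $x_i=0$, then $\|x^\circ\|^2\ge\pi_i|x|^2$. Therefore

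$$
\|x^\circ\|\le\kappa|x|\quad\text{for all }x\in\mathbb N^n,\qquad |x|\le\kappa\|x^\circ\|\quad\text{for }x\in\mathcal B.\tag{2}
$$

Since the rows of $Q$ sum to zero, $\mathcal E$ is invariant under $Q$ and $P_t$. The next lemma is the standard Poincaré inequality, which does not require reversibility.

LEMMA 2.1. *There is $\gamma>0$ such that, for all $y\in\mathcal E$ and $t\ge0$,*

$$
\langle y,yQ\rangle\le-\gamma\|y\|^2\qquad\text{and}\qquad\|yP_t\|\le e^{-\gamma t}\|y\|.
$$

PROOF. Put $f_i=y_i/\pi_i$. Because the rows of $Q$ sum to zero and $\pi Q=0$,

$$
\langle y,yQ\rangle=\sum_{i,j}\pi_iq_{ij}f_if_j=-\frac12\sum_{i\ne j}\pi_iq_{ij}(f_i-f_j)^2 .
$$

By irreducibility this is negative unless $f$ is constant, which for $y\in\mathcal E$ means $y=0$. Compactness of the unit sphere of $\mathcal E$ gives the first inequality. The second follows by differentiating $\|yP_t\|^2$. □

**3. A drift inequality.** Proposition 3.1 is the one substantial computation in the proof. It holds at every state, including those of $\mathcal B$, and for all values of $\lambda$ and $\mu$. Proposition 3.2 turns it into a bound on entire trajectories.

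PROPOSITION 3.1. *For $z\in\mathcal E$, let $D(t,x)=x^\circ-zP_t$. Then, for all $t\ge0$ and $x\in\mathbb N^n$,*

$$
(\partial_t+\Omega)\|D\|^4\le-\gamma\|D\|^4+C(1+|x|)^2,\tag{3}
$$

*where $C$ does not depend on $z$.*

PROOF. A transition from $x$ adds to $D$ one of the vectors $h=\pm(e_i-\pi)$ or $h=e_j-e_i$. The total rate of these transitions is at most $C(1+|x|)$. The sum of the increments $h$, weighted by their rates, is

$$
xQ+b(x)=x^\circ Q+b(x),\qquad\text{where } b(x)=\sum_i\big(\lambda_i-\mu_i\mathbb 1_{\{x_i>0\}}\big)(e_i-\pi).
$$

Note that $\|b(x)\|\le C$. Since $h$ ranges over a finite set,

$$
\|D+h\|^4=\big(\|D\|^2+2\langle D,h\rangle+\|h\|^2\big)^2\le\|D\|^4+4\|D\|^2\langle D,h\rangle+C(1+\|D\|^2).
$$

Moreover $\partial_t\|D\|^4=-4\|D\|^2\langle D,zP_tQ\rangle$. Adding these contributions, and applying Lemma 2.1 to $D\in\mathcal E$, we get

$$
\begin{aligned}
(\partial_t+\Omega)\|D\|^4&\le4\|D\|^2\langle D,DQ+b(x)\rangle+C(1+|x|)(1+\|D\|^2)\\
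&\le-4\gamma\|D\|^4+C\|D\|^3+C(1+|x|)(1+\|D\|^2).
\end{aligned}
$$

By Young's inequality, each of the last two terms is at most $\gamma\|D\|^4+C(1+|x|)^2$. □

PROPOSITION 3.2. *For all $\varepsilon>0$, $N\ge1$ and $x\in\mathbb N^n$ with $|x|\le N$,*

$$
\mathbb P_x\big(\exists t\ge0:\|X(t)^\circ-x^\circ P_t\|>\varepsilon(N+t)\big)\le\frac{C}{\varepsilon^4N}.
$$

PROOF. Let $w(t,y)=\|y^\circ-x^\circ P_t\|^4/(N+t)^4$, so that $w(0,x)=0$. The weight $(N+t)^{-4}$ is decreasing, so (3) with $z=x^\circ$ gives

$$
(\partial_t+\Omega)w(t,y)\le C\,\frac{(1+|y|)^2}{(N+t)^4}.
$$

We also have $\mathbb E_x[(1+L(t))^2]\le\mathbb E[(2N+\mathcal N_\lambda(t))^2]\le C(N+t)^2$.

Let $T=\inf\{t:w(t,X(t))>\varepsilon^4\}$. By right-continuity, $w(T,X(T))\ge\varepsilon^4$ when $T$ is finite. Dynkin's formula at time $T\wedge T_K\wedge K$ then yields

$$
\varepsilon^4\,\mathbb P_x(T\le T_K\wedge K)\le C\int_0^\infty\frac{dt}{(N+t)^2}=\frac CN .
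$$

It remains to let $K$ tend to infinity. □

REMARK 3.1. The last integral explains the exponent 4. With squares in place of fourth powers, one would meet the divergent integral $\int_0^\infty dt/(N+t)$.

**4. A law of large numbers on the whole time axis.** We now add the component along $\pi$. For an initial state $x$, define

$$
\ell(t)=\big(|x|+(\lambda-\mu)t\big)^+,\qquad m(t)=x^\circ P_t+\ell(t)\pi,
$$

and, for $N\ge1$,

$$
R_N=\sup_{t\ge0}\frac{\|X(t)-m(t)\|}{N+t}.
$$

The first term of $m(t)$ describes the initial spreading of the customers. The second is the fluid trajectory of a single queue with rates $\lambda$ and $\mu$, laid along $\pi$.

THEOREM 4.1. *Whatever the values of $\lambda$ and $\mu$, for every $\varepsilon>0$,*

$$
\lim_{N\to\infty}\ \max_{|x|\le N}\mathbb P_x(R_N>\varepsilon)=0.
$$

PROOF. Fix $\varepsilon\in\,]0,1]$, and take $N$ large enough that $e^{-\gamma\varepsilon N}\le\varepsilon$. For $|x|\le N$, consider the event on which, for all $t\ge0$,

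$$
\|X(t)^\circ-x^\circ P_t\|\le\varepsilon(N+t)\quad\text{and}\quad|\mathcal N_\lambda(t)-\lambda t|+|\mathcal N_\mu(t)-\mu t|\le\varepsilon(N+t).\tag{4}
$$

Its probability tends to one uniformly in $x$. For the first condition, this is Proposition 3.2. For the second, the strong law shows that $\sup_t(|\mathcal N_\lambda(t)-\lambda t|+|\mathcal N_\mu(t)-\mu t|-\varepsilon t)$ is almost surely finite, and its distribution does not depend on $x$.

Since $\varepsilon$ is arbitrary and

$$
X(t)-m(t)=\big(X(t)^\circ-x^\circ P_t\big)+\big(L(t)-\ell(t)\big)\pi,
$$

it suffices to show that (4) implies $|L(t)-\ell(t)|\le C\varepsilon(N+t)$ for every $t$. The lower bound $L(t)\ge\ell(t)-\varepsilon(N+t)$ follows from (1), because $Z$ and $L$ are nonnegative. For the upper bound, fix $t$ and distinguish two cases.

If $Z$ has no jump $s$ with $\varepsilon N<s\le t$, then $Z(t)\le\mathcal N_\mu(\varepsilon N)\le(\mu+2)\varepsilon N$. Hence (1) gives $L(t)\le\ell(t)+C\varepsilon(N+t)$.

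Otherwise, let $s$ be the last such jump. Then $X(s)\in\mathcal B$, so (2), (4) and Lemma 2.1 give

$$
L(s)\le\kappa\|X(s)^\circ\|\le\kappa\big(\varepsilon(N+s)+\kappa Ne^{-\gamma s}\big)\le C\varepsilon(N+t).
$$

As $Z$ is constant on $[s,t]$, it follows from (1) and (4) that

$$
L(t)\le L(s)+(\lambda-\mu)(t-s)+2\varepsilon(N+t).
$$

Finally, $(\lambda-\mu)(t-s)\le\ell(t)$ for either sign of $\lambda-\mu$. □

The fluid limit follows in the three regimes at once.

COROLLARY 4.1. *For all $0<s<t$ and $\varepsilon>0$,*

$$
\lim_{N\to\infty}\ \max_{|x|=N}\mathbb P_x\left(\sup_{s\le u\le t}\Big\|\frac{X(Nu)}N-\big(1+(\lambda-\mu)u\big)^+\pi\Big\|\ge\varepsilon\right)=0.
$$

PROOF. By (2) and Lemma 2.1, the supremum is at most $(1+t)R_N+\kappa e^{-\gamma Ns}$. □

**5. The supercritical regime.** Both long-term results for $\lambda>\mu$ are consequences of Theorem 4.1. The first keeps the initial state fixed and lets $N$ grow. The second takes $N=|x|$.

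THEOREM 5.1. *If $\lambda>\mu$, then from any initial state, almost surely,*

$$
\lim_{t\to\infty}\frac{X(t)}t=(\lambda-\mu)\pi .
$$

*In particular, $X$ is transient and $\chi(t)\to\pi$ almost surely.*

PROOF. Fix $x$. Since $m(t)/t\to(\lambda-\mu)\pi$, we have for every $N$

$$
\limsup_{t\to\infty}\Big\|\frac{X(t)}t-(\lambda-\mu)\pi\Big\|\le R_N .
$$

The left-hand side does not depend on $N$, and $R_N\to0$ in probability. □

For a probability vector $\rho$, let $H(\rho,\pi)=\sum_i\rho_i\log(\rho_i/\pi_i)$. This function is convex and uniformly continuous in $\rho$ on the closed simplex, and it vanishes at $\pi$. It also satisfies the classical inequality

$$
H(\rho P_t,\pi)\le H(\rho,\pi).\tag{5}
$$

Indeed, $(\rho P_t)_j/\pi_j$ is the average of the ratios $\rho_i/\pi_i$ with weights $\pi_iP_t(i,j)/\pi_j$. Apply Jensen's inequality to $r\mapsto r\log r$, multiply by $\pi_j$ and sum over $j$.

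THEOREM 5.2. *Let $\lambda>\mu$ and $0\le\delta<\varepsilon$. If $|x_k|\to\infty$ and $H(x_k/|x_k|,\pi)\le\delta$ for all $k$, then*

$$
\lim_{k\to\infty}\mathbb P_{x_k}\big(L(t)>0\text{ and }H(\chi(t),\pi)\le\varepsilon\text{ for all }t\ge0\big)=1.
$$

PROOF. Write $x=x_k$, $N=|x|$ and $c=\min(1,\lambda-\mu)$, so that $\ell(t)\ge c(N+t)$. The vector

$$
\rho(t)=\frac{m(t)}{\ell(t)}=\frac{xP_t+(\lambda-\mu)t\,\pi}{N+(\lambda-\mu)t}
$$

is a convex combination of $(x/N)P_t$ and $\pi$. By (5) and convexity, $H(\rho(t),\pi)\le\delta$ for all $t$.

By the definition of $R_N$, we have $|X(t)/\ell(t)-\rho(t)|\le R_N/c$, and hence $|L(t)/\ell(t)-1|\le R_N/c$. If $R_N<c$, then for all $t$ we get $L(t)>0$ and

$$
|\chi(t)-\rho(t)|\le\Big|1-\frac{L(t)}{\ell(t)}\Big|+\Big|\frac{X(t)}{\ell(t)}-\rho(t)\Big|\le\frac{2R_N}c .
$$

By uniform continuity of $H(\cdot,\pi)$, the event in the statement therefore occurs whenever $R_N$ is below a positive threshold that does not depend on $k$. Theorem 4.1 concludes the proof. □

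**6. Stability of the subcritical regime.** This section uses only (2) and the case $z=0$ of Proposition 3.1. We apply Foster's criterion in the following form (see [8], Theorem 4.2). An irreducible, nonexplosive Markov chain on a countable set is positive recurrent if some function $V\ge0$, tending to infinity, satisfies $\Omega V\le-1$ outside a finite set.

THEOREM 6.1. *If $\lambda<\mu$, then $X$ is ergodic.*

PROOF. Take

$$
V(x)=|x|^4+\|x^\circ\|^4 .
$$

The total population increases by one at rate $\lambda$. It decreases by one at a rate which is at most $\mu$, and equals $\mu$ outside $\mathcal B$. Thus

$$
\Omega|x|^4\le-4(\mu-\lambda)|x|^3+4\mu|x|^3\mathbb 1_{\{x\in\mathcal B\}}+C(1+|x|)^2 .
$$

Bound the middle term by (2), and add (3) with $z=0$:

$$
\Omega V(x)\le-4(\mu-\lambda)|x|^3+C(1+|x|)^2+\big(4\mu\kappa^3\|x^\circ\|^3-\gamma\|x^\circ\|^4\big).
$$

The last bracket is bounded above by a constant, so $\Omega V(x)\to-\infty$ as $|x|\to\infty$.

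Since $\mu>0$ and $Q$ is irreducible, the empty state can be reached from every state. If $\lambda>0$, every state can also be reached from the empty one, so $X$ is irreducible and Foster's criterion applies. If $\lambda=0$, then $X$ stays in a finite set and is absorbed at $0$ in finite mean time, so its law converges to the point mass at $0$. □

## APPENDIX: MARTINGALE CONSTRUCTION

This appendix proves Theorem 3.1 of [10] without diagonalizing $Q$. Of the preceding results, only Lemma 2.1 is used.

Let $\theta=-\operatorname{tr}Q>0$ and $\mathcal T_0=\inf\{t:X(t)\in\mathcal B\}$. Let $\mathring{\mathcal P}$ be the set of probability vectors with positive coordinates. It carries the Lebesgue measure $du$ of the first $n-1$ coordinates, of total mass $1/(n-1)!$.

THEOREM A.1. *There are bounded continuous functions $F$ and $G$ on $\mathring{\mathcal P}$, with $G>0$ everywhere and $F>0$ except at $\pi$, such that the following holds for every $\alpha>0$. First,*

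$$
\int_{\mathring{\mathcal P}}F(u)^{\alpha-1}\,du=\frac1{\alpha\,(n-1)!}.\tag{6}
$$

*Second, $(J_\alpha(t\wedge\mathcal T_0),t\ge0)$ is a nonnegative local martingale, where*

$$
J_\alpha(t)=e^{-\alpha\theta t}\int_{\mathring{\mathcal P}}\prod_i\Big(\frac{u_i}{\pi_i}\Big)^{X_i(t)}G(u)F(u)^{\alpha-1}\,du .
$$

Identity (6) improves the bound $O(\alpha^{-n})$ of [10] for $\alpha\le1$. The function $F$ built in [10] also vanishes at $\pi$, so the positivity stated there is to be understood almost everywhere.

The function $G$ and the product-form functions below are those of [10]. The idea of integrating such functions over a parameter comes from [5], and is also used in [4]. What changes here is that we integrate along one orbit of $(P_t)$ at a time, and define $F$ from the time elapsed along the orbit.

**A.1. Integration along an orbit.** Use the column vector $v=(u_i/\pi_i)$ as variable. This identifies $\mathring{\mathcal P}$ with

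$$
\Delta=\{v:\pi v=1\text{ and }v_i>0\text{ for all }i\},
$$

and $\pi$ with $\mathbf 1=(1,\dots,1)^\top$. Write $dv$ for the image of $du$. Closure and boundary are taken in the hyperplane $\{\pi v=1\}$, which $P_t$ preserves for all real $t$.

For $t>0$, the entries of $P_t$ are positive, so $P_t\overline\Delta\subset\Delta$. Since $(P_tv)_i-1=(e_i-\pi)P_tv$, Lemma 2.1 gives

$$
|P_tv-\mathbf 1|\le Ce^{-\gamma t},\qquad v\in\overline\Delta,\ t\ge0.\tag{7}
$$

For $v\in\Delta$, define

$$
k(v)=\sum_i\Big[\lambda_i(v_i-1)+\mu_i\Big(\frac1{v_i}-1\Big)\Big],\qquad G(v)=\exp\Big(-\int_0^\infty k(P_sv)\,ds\Big).
$$

Every coordinate of $P_sv$ is at least $\min_iv_i$, so (7) gives $|k(P_sv)|\le Ce^{-\gamma s}/\min_iv_i$. Thus $G$ is positive and continuous. The inequality $1/r-1\ge1-r$ and (7) give $k(P_sv)\ge-Ce^{-\gamma s}$, so $G$ is also bounded.

Set $g_v(x)=G(v)\prod_iv_i^{x_i}$. For each fixed $x$, this is a bounded function of $v\in\Delta$.

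LEMMA A.1. *For $a>0$ and $w\in\partial\Delta$, the function*

$$
f_{a,w}(x)=\int_0^\infty e^{-as}g_{P_sw}(x)\,ds
$$

*satisfies $\Omega f_{a,w}(x)=af_{a,w}(x)$ for all $x\notin\mathcal B$.*

PROOF. Let $x\notin\mathcal B$, $s>0$ and $v=P_sw$. The definition of $\Omega$ gives the first equality below. The second follows by differentiation, since $G(P_sw)=\exp(-\int_s^\infty k(P_rw)\,dr)$:

$$
\Omega g_v(x)=g_v(x)\Big(k(v)+\sum_ix_i\frac{(Qv)_i}{v_i}\Big)=\frac d{ds}\,g_{P_sw}(x).
$$

Multiply by $e^{-as}$ and integrate by parts. The operator $\Omega$, being a finite sum, commutes with the integral. The boundary term at infinity vanishes by boundedness. The one at $s=0$ vanishes because $G$ is bounded, some $w_i$ is zero, and $x_i\ge1$. □

**A.2. Averaging over the orbits.** For $v\in\Delta$, let

$$
\tau(v)=\sup\{t\ge0:v\in P_t\overline\Delta\},\qquad F(v)=e^{-\theta\tau(v)}.
$$

By (7), $\tau(v)$ is finite except at $v=\mathbf 1$, where $F=0$. Since $P_t\overline\Delta\subset P_s\Delta$ for $t>s$, we have

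$$
\{\tau>t\}=P_t\Delta\quad(t\ge0),\qquad\{\tau\ge t\}=P_t\overline\Delta\quad(t>0).
$$

The first set is open and the second is closed. Hence $F$ is continuous, with values in $[0,1]$. These identities also show that $(s,w)\mapsto P_sw$ is a bijection from $]0,\infty[\,\times\,\partial\Delta$ onto $\Delta\setminus\{\mathbf 1\}$. Its inverse is $v\mapsto(\tau(v),\omega(v))$, where $\omega(v)=P_{-\tau(v)}v$.

PROOF OF THEOREM A.1. The map $P_t$ fixes $\mathbf 1$ and preserves the complementary subspace $\{\pi v=0\}$. It therefore multiplies volumes in the hyperplane $\{\pi v=1\}$ by $\det P_t=e^{-\theta t}$.

For a Borel set $A\subset\partial\Delta$, let $\nu(A)$ be the volume of $\{\omega\in A\}$. The set $\{\tau>t,\ \omega\in A\}$ is the image of $\{\omega\in A\}$ under $P_t$, so its volume is $e^{-\theta t}\nu(A)$. In the coordinates $v=P_sw$, this means that $dv=\theta e^{-\theta s}\,ds\,\nu(dw)$, and so

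$$
F(v)^{\alpha-1}\,dv=\theta e^{-\alpha\theta s}\,ds\,\nu(dw).
$$

Integrating gives (6), since $\nu$ has total mass $1/(n-1)!$. The same formula gives

$$
f(x):=\int_\Delta g_v(x)F(v)^{\alpha-1}\,dv=\theta\int_{\partial\Delta}f_{\alpha\theta,w}(x)\,\nu(dw).
$$

By Lemma A.1, $\Omega f=\alpha\theta f$ outside $\mathcal B$. As $J_\alpha(t)=e^{-\alpha\theta t}f(X(t))$, Dynkin's formula shows that $J_\alpha(\cdot\wedge\mathcal T_0\wedge T_K)$ is a martingale for every $K$. □
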